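\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Tuning tablebases to the smallest index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The smallest index with which any element of a tablebase can be fetched in a
single read is determined asymptotically, constant included. For elements of
lengths $\ell_i$, packed without gaps, and reads of length $D\gg\max\ell_i$,
its leading term is $\frac{\pi^2}{2\ln2}\sum\ell_i^2/D^2$ bits. An explicit
construction and the exact trade-off against unused disk space are given.
\end{abstract}

\section{Introduction}

One tends to think of an index as a list with an entry for each element. The
tablebases that Vermaseren added to FORM~\cite{tuning} are organized that way.
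The compressed elements stay on disk, a job begins by loading the index, and
an element is read when it is needed. The startup cost is then proportional to
the number $n$ of elements. FORM~5~\cite{form5} adds a read-only mode and
keeps the files compatible.

Much smaller indices are possible if a read may be longer than the element it
is meant for. For a file of length $L$ and reads of mean excess length $D$,
PaCHash~\cite{pachash} needs $O(L/D)$ bits. This is the best bound known to us
for elements of varying length that are packed without gaps. For short values
of equal length, bumped ribbon retrieval (BuRR)~\cite{burr} reads $D$
consecutive cells and spends $O(n\log D/D^2)$ bits beyond the values
themselves. Catalan hashing~\cite{catalan} needs no index, but leaves part of
the file empty and bounds the reads only in expectation.

Here we find the optimum. Let $\ell_i$ be the lengths of the elements and
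$V=\sum\ell_i^2$. The new results are:
\begin{itemize}
\item An index with leading term $\frac{\pi^2}{2\ln2}V/D^2$ bits for a file
without gaps, when $D$ is large compared with the elements. For elements of
length $\ell$ this gains a factor of order $D/\ell$ over PaCHash, and $D$ now
bounds every read.
\item A matching lower bound. It allows arbitrary encodings of the table and
unlimited computing time.
\item The exact function by which the constant decreases when the file may
contain unused space.
\item For arbitrary lengths, the read length of PaCHash, up to a constant
factor in the excess, with each contribution $\ell_i/D$ to the index replaced
by $\min(\ell_i/D,\ell_i^2/D^2)$.
\item The removal of the factor $\log D$ from the bound for BuRR, again with
the optimal constant.
\end{itemize}

Several ingredients are borrowed. Packing elements in the order of a hash
value is the basis of PaCHash. That a linear predictor with error $k$ lasts
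for about $k^2$ keys was shown for learned indexes by Ferragina, Lillo and
Vinciguerra~\cite{flv}; see \cite{chen} for its Brownian limit. The sum $V$
occurs in Thorup's analysis of linear probing with strings~\cite{thorup}.
Searching a seed for each bucket~\cite{chd} and counting the key sets that one
index can serve~\cite{mehlhorn} are standard in perfect hashing, where the
optimum for disjoint blocks is known~\cite{chd,kperfect}. Our reads overlap
and may start anywhere. The main step of the lower bound is to show that no
distribution of starting points is asymptotically better than the uniform one.

\section{A few examples}

If the file is $W$ symbols longer than the table, the leading term of the
optimal index is
\begin{equation}\label{eq:phi}
 \frac{\Phi(WD/V)}{\ln2}\,\frac{V}{D^2}\ \text{bits},\qquad
 \Phi(\lambda)=\sup_{y<\pi^2}\Big(\frac y2+\lambda\sqrt y\cot\sqrt y\Big)
 -\frac{\lambda^2}{2}.
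\end{equation}
For $y\le0$ the function $\sqrt y\cot\sqrt y$ is continued analytically. Three
values have a closed form:
\[
\begin{array}{c|ccc}
\lambda & 0 & 1 & 3/2\\ \hline
\text{optimal }y & \to\pi^2 & \pi^2/4 & 0\\
\Phi(\lambda) & \pi^2/2 & \pi^2/8-1/2 & 3/8\\
\Phi(\lambda)/\ln2 & 7.12 & 1.06 & 0.54
\end{array}
\]
The choice $y=-\lambda^2$ gives $\Phi(\lambda)\ge\lambda^2(\coth\lambda-1)$
for $\lambda>0$, so $\Phi$ never vanishes. The numbers below are values of
leading terms, not measurements.

Take first a full file with $k$ equal elements in each disk block. To name the
exact block of each key one needs about $\frac12\log_2(2\pi k)$ bits per
block~\cite{chd,pachash}. PaCHash reads $1+1/a$ blocks on average, apart from
the element itself, and its standard form uses $2+\log_2a$ bits per block. If
we let $D$ be the length of a block, every read touches at most two adjacent
blocks and (\ref{eq:phi}) gives $7.12/k$ bits per block. The cost per block
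thus tends to zero.

Next take $10^9$ elements of 256 bytes and reads of 64 Kbytes. PaCHash with
$a=1$ and blocks of 32 Kbytes has about this read length on average and needs
$1.6\cdot10^7$ bits. Formula (\ref{eq:phi}) gives $1.1\cdot10^5$ bits. A file
that is $0.4\%$ longer has $\lambda\approx1$, which saves another factor of
almost 7.

\section{The one-read tablebase}

A table has $n$ different keys from $\{0,\dots,U-1\}$, with $U\ge n^2$.
Element $i$ consists of $\ell_i\ge1$ symbols of $r$ bits each, counted after
compression. We put $L=\sum\ell_i$ and $V=\sum\ell_i^2$. A \emph{one-read
scheme} must provide the following for every table with these lengths:
\begin{itemize}
\item An index of at most $S$ bits. Nothing else is loaded at startup.
\item A file of $L+W$ symbols.
\item A rule by which a key and the index select a \emph{window} of at most
$D$ consecutive symbols of the file.
\item A rule by which a stored key, the index and the contents of the window
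give the element.
\end{itemize}
In a \emph{plain} scheme each element contains its key and is enclosed in
reserved marks, all counted in $\ell_i$. The elements are copied unchanged to
disjoint parts of the file, each inside its window. A scan of the window then
finds the element or shows that the key is absent. In a \emph{coded} scheme
the elements are arbitrary strings of the given lengths, and the index and the
file may depend on them in any way.

Running times refer to a random access machine with words of
$\Theta(\log(UL))$ bits, which is given a prime $p$ with $UL^2<p\le2UL^2$. The
sharp result concerns the limit
\begin{equation}\label{eq:limit}
 \delta=\frac{\max\ell_i}{D}\to0,\qquad T=\frac V{D^2}\to\infty,\qquad
 \frac{WD}{V}\to\lambda\in[0,\infty).
\end{equation}
This includes $W=0$, and it implies $D\to\infty$.

\begin{theorem}\label{th:main}
In the limit (\ref{eq:limit}) the following holds.

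(a) For each fixed $\eta>0$ there is a plain scheme with
\[
 S\le\Big(\frac{\Phi(\lambda)}{\ln2}+\eta\Big)T+O(\log(UL)).
\]
A window is computed in constant time in the worst case. The construction
takes expected time $O(n\log n)$, apart from writing the file. The hash
functions are counted in $S$. The implied constants depend on $\eta$ and
$\lambda$.

(b) Every plain or coded scheme has $S\ge(\Phi(\lambda)/\ln2-o(1))\,T$. This
remains true if it has free access to random bits and may fail with
probability $1/2$ on each table.
\end{theorem}

The two bounds match when $T/\log(UL)\to\infty$. Without any assumption on the
lengths we can bound the mean read, as PaCHash does.

\begin{theorem}\label{th:any}
For all lengths and every integer $D\ge1$ there is a plain scheme with $W=0$,
windows of variable length and
\[
 S=O\Big(\sum_i\min\Big(\frac{\ell_i}D,\frac{\ell_i^2}{D^2}\Big)+\log(UL)\Big).
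\]
The window of any key $x$ is computed in constant time. Its expected length is
at most $\ell_x+O(D)$, where $\ell_x=0$ if $x$ is absent.
\end{theorem}

The last theorem uses the setting of BuRR. Each element is a single symbol,
the keys are not stored, and fully random hash functions are available at no
cost.

\begin{theorem}\label{th:ribbon}
Let all $\ell_i=1$, $U=n^{O(1)}$, $D\to\infty$, $D=O(\log n)$ and $r=O(D)$.
The smallest possible redundancy $S+rW$ of a coded scheme is
\[
 \Big(\frac{\pi^2}{2\ln2}+o(1)\Big)\frac n{D^2}\ \text{bits}.
\]
Any fixed larger constant is reached with expected construction time
$O(n\log n)$.
\end{theorem}

All constructions divide the keys over buckets and predict the position inside
a bucket by linear interpolation. The error of this prediction resembles a
Brownian bridge, so we study that first.

\subsection{A single bucket}

Let $\beta$ be a standard Brownian bridge on $[0,1]$, extended with period 1.
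For $t>0$ and $s\ge0$ define
\[
 \psi_t(s)=\Pr\big\{\sqrt t\,(\beta(v)-\beta(u))\le1+s(v-u)
 \text{ for all real }u<v\big\}.
\]
It will describe the chance that a bucket with $\sum\ell_i^2=tD^2$ can be laid
out with $sD$ unused symbols. It decreases with $t$ and increases with $s$.
Kolmogorov's formula
$\Pr\{\sup|\beta|\le a\}=\frac{\sqrt{2\pi}}a\sum_{k\ge1}
e^{-(2k-1)^2\pi^2/8a^2}$, taken at $a=1/(2\sqrt t)$, gives
\begin{equation}\label{eq:kol}
 \psi_t(0)\ge\sqrt{8\pi t}\;e^{-\pi^2t/2}.
\end{equation}
We write $s^+=\max(s,0)$.

\begin{lemma}\label{le:linear}
(i) The function $\ln\psi_t(s)$ is concave in $s$.

(ii) For any function $b$ on $[0,1]$ with $b(1)-b(0)=s$,
\[
 \Pr\big\{\sqrt t\,(\beta(v)-\beta(u))\le1+b(v)-b(u)
 \text{ for }0\le u<v\le1\big\}\le\psi_t(s^++1).
\]
\end{lemma}

\begin{proof}
Consider functions $f$ on the grid $\frac1N\mathbb Z$ for which $f(u+1)-f(u)$
is constant. Let $P_N(f)$ be the probability that
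\begin{equation}\label{eq:grid}
 \sqrt t\,(\beta(v)-\beta(u))\le1+f(v)-f(u)
\end{equation}
for all grid points $u<v$. These inequalities define a convex set of pairs
$(\beta,f)$, and the interior grid values of $\beta$ have a Gaussian density.
Marginals of log-concave functions are log-concave~\cite{prekopa}, so $P_N$ is
log-concave. For $f(u)=su$ it decreases to $\psi_t(s)$ as $N$ runs through the
powers of two, because $\beta$ is continuous. This proves (i).

For (ii) put $z=s^++1$ and $f(k+u)=b(u)+kz$ for $k\in\mathbb Z$ and
$0\le u<1$. The event in (ii) implies (\ref{eq:grid}). This is clear if $u$
and $v$ lie in the same period. Otherwise we may take $u,v'\in[0,1)$ and
$v=k+v'$ with $k\ge1$. Adding the inequalities for $[u,1]$ and $[0,v']$ gives
\[
 \sqrt t\,(\beta(v)-\beta(u))\le2+s+b(v')-b(u)\le1+f(v)-f(u).
\]
The $N$ increments of $\beta$ in one period are exchangeable. Hence the $N$
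shifted functions $f(\cdot+i/N)$, $0\le i<N$, have the same value of $P_N$.
Their average has constant slope $z$, and by log-concavity its value is at
least $P_N(f)$. Now let $N\to\infty$.
\end{proof}

\begin{lemma}\label{le:rate}
The function $\Phi$ is continuous on $[0,\infty)$. If $t\to\infty$, $s\ge0$
and $s/t\to\lambda$, then $-t^{-1}\ln\psi_t(s)\to\Phi(\lambda)$.
\end{lemma}

\begin{proof}
The function
$\theta(y)=\sqrt y\cot\sqrt y=1-\sum_{k\ge1}2y/(k^2\pi^2-y)$
has a negative derivative and maps $(-\infty,\pi^2)$ onto $\mathbb R$. Let
$y(\theta)$ be its inverse. Since $\theta(y)\le1+\sqrt{|y|}$, the function
$I(\lambda)=\sup_y(\lambda\theta(y)+y/2)$ is finite on $[0,\infty)$. It is
convex and lower semicontinuous, hence continuous there, and so is
$\Phi=I-\lambda^2/2$.

Let $B$ be a standard Brownian motion, $K_v=-\min_{u\le v}B_u$ and $Q=B+K$.
Let $A_t$ be the event that $Q\le1$ on $[0,t]$. Fix $\theta$ and put
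$y=y(\theta)$. The function $\varphi(x)=\sin(\sqrt y(1-x))/\sqrt y$ is
positive on $[0,1)$ and satisfies
\[
 \varphi''=-y\varphi,\qquad\varphi'(0)=-\theta\varphi(0),\qquad\varphi(1)=0.
\]
As $K$ grows only when $Q=0$, It\^o's formula shows that
$\varphi(Q_v)e^{\theta K_v+yv/2}$, stopped when $Q$ reaches 1, is a local
martingale. It is a martingale because $K_t$ has all exponential moments. On
$A_t$ we have $|K_t+B_t|\le1$. Therefore
\[
 \E[e^{-\theta B_t};A_t]\ge C_1e^{-y(\theta)t/2}.
\]
Repeat this with a barrier at $c>1$ and with the function $\varphi(x/c)$,
where $\varphi$ now belongs to $y(c\theta)$. This function is bounded away
from zero on $[0,1]$, which gives
\[
 \E[e^{-\theta B_t};A_t]\le C_2e^{-y(c\theta)t/2c^2}.
\]
Here $C_1,C_2>0$ do not depend on $t$. Letting $c\to1$ we find
$t^{-1}\ln\E[e^{-\theta B_t};A_t]\to-y(\theta)/2$.

This limit is finite and differentiable on $\mathbb R$, and its Legendre
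transform is $I$. The G\"artner--Ellis theorem~\cite[Theorem 2.3.6]{dz},
applied to the law of $-B_t/t$ given $A_t$, thus yields for $0<a<b$
\begin{equation}\label{eq:ldp}
 \Pr\{A_t,\ at\le-B_t\le bt\}=\exp\big(-t\min_{[a,b]}I+o(t)\big).
\end{equation}

Define $\chi_t(s)$ like $\psi_t(s)$, but with $0\le u<v\le1$ only. Given
$B_t=-s$, the process $B_{tu}$ has the law of $\sqrt t\beta(u)-su$, so $A_t$
has conditional probability $\chi_t(s)$. Since $\chi_t$ is increasing, the
left side of (\ref{eq:ldp}) lies between $\chi_t(at)e^{-b^2t/2}$ and
$\chi_t(bt)e^{-a^2t/2}$, up to factors $e^{o(t)}$. Take first $a=\lambda$,
$b\downarrow\lambda$ and then $b=\lambda$, $a\uparrow\lambda$. This gives
$-t^{-1}\ln\chi_t(\lambda t)\to\Phi(\lambda)$ for $\lambda>0$.

By Lemma~\ref{le:linear}(ii), $\chi_t(s-1)\le\psi_t(s)\le\chi_t(s)$ for
$s\ge1$. Monotonicity and the continuity of $\Phi$ now prove the claim for
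$\lambda>0$. For $\lambda=0$ use (\ref{eq:kol}) on one side and
$\psi_t(s)\le\psi_t(at)$, with $a\downarrow0$, on the other.
\end{proof}

The next lemma connects the bridge to hash functions of limited independence.
For weights $w_i\ge0$ and points $u_i$, each uniform on $[0,1)$, put
\begin{equation}\label{eq:X}
 X(u)=\sum_iw_i\big(1[u_i\le u]-u\big),\qquad\tau=\sum_iw_i^2 .
\end{equation}

\begin{lemma}\label{le:donsker}
(i) If the $u_i$ are 4-wise independent, then $\E\sup|X|=O(\sqrt\tau)$.

(ii) For all $t,\eps>0$ there are $k$ and $\delta_0>0$ with the following
property. If $\tau\le t$, $\max w_i\le\delta_0$ and the $u_i$ are $k$-wise
independent, then $X$ and $\beta$ can be coupled so that
$\Pr\{\sup|X-\sqrt\tau\beta|>\eps\}\le\eps$.
\end{lemma}

\begin{proof}
Let $\Delta,\Delta'$ be the increments of $X$ over adjacent intervals of
lengths $a,b$. Expansion with 4-wise independence gives
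\[
 \E\,\Delta^2\Delta'^2\le3ab\sum_iw_i^4+(ab+2a^2b^2)\sum_{i\ne j}w_i^2w_j^2
 \le3\tau^2ab .
\]
Hence $\Pr\{\min(|\Delta|,|\Delta'|)\ge z\}\le\tau^2(a+b)^2/z^4$. By the
maximal inequality \cite[Theorem 10.3]{bill}, the supremum of this minimum
over all adjacent pairs exceeds $z$ with probability $O(\tau^2/z^4)$. For the
pair $[0,u],[u,1]$ the minimum is $|X(u)|$. This proves (i).

If (ii) failed, there would be counterexamples with $k\to\infty$,
$\max w_i\to0$ and $\tau\to\tau_0$. Each mixed moment of values of $X$
eventually equals its value for independent points. For independent points the
cumulants of order $j\ge3$ are $O(\tau\max w_i^{j-2})$ and tend to zero. So
the finite-dimensional distributions tend to those of $\sqrt{\tau_0}\beta$.
Together with the bound on adjacent increments this gives weak convergence in
the Skorokhod space \cite[Theorem 13.5]{bill}. The limit is continuous, so
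Skorokhod's representation theorem provides couplings with almost sure uniform
convergence. This is a contradiction.
\end{proof}

From now on $w_i=\ell_i/D$, and the \emph{load} of a set of elements is the
sum of its $w_i^2$. The whole table has load $T$.

\subsection{Building the index}\label{sec:build}

We prove Theorem~\ref{th:main}(a). Two standard tools are needed. First, a
random polynomial modulo $p$ of degree less than $k$, divided by $p$, gives
$k$-wise independent hash values. Each falls in a given interval with a
probability that is within $1/p$ of its length. Second, a list of $N$
nonnegative integers with sum $\Sigma$ can be stored in
\begin{equation}\label{eq:ef}
 N\log_2(1+\Sigma/N)+O(N+\log p)
\end{equation}
bits, for $\Sigma=p^{O(1)}$, with all partial sums available in constant time.
This is the Elias--Fano code with a select structure~\cite{elias,clark}.

Fix a small $\eps>0$ and a large $t$. All estimates are meant sufficiently far
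along the limit (\ref{eq:limit}).

\paragraph{The buckets.}
Hash the keys to $[0,1)$ with a 3-wise independent function. Cut $[0,1)$ into
$m=\lceil T/(t-2)\rceil$ equal cells. Cut each cell into $M$ equal pieces,
where $M$ is the smallest power of two for which all its pieces have load at
most $t$. The pieces are the buckets, numbered $0,\dots,m'-1$ from left to
right. Let bucket $j$ be $[\xi_j,\xi_{j+1})$, let $L_j$ be the total length of
its elements, and put $e_j=L_j-L(\xi_{j+1}-\xi_j)$. We claim that with
probability at least $1/2$
\begin{equation}\label{eq:buckets}
 m'\le(1+1/t)\,m,\qquad\sum_j|e_j|=O(m\sqrt t\,D).
\end{equation}

Two keys share a hash value with probability at most $n^2/p\to0$, and we
discard that event. The load of a cell has mean at most $t-1$ and variance at
most $\delta^2t$, so $\Pr\{M>1\}\le\delta^2t$. Let $N$ be a power of two. The
event $M>N$ requires $mN<p$, and then each of the $N$ pieces of the cell is
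hit with probability at most $2/(mN)$. In a piece of load above $t$, the sum
of $w_i^2w_{i'}^2w_{i''}^2$ over ordered triples of different elements is at
least $(t-2)^3$. The expectation of this sum, added over the $N$ pieces, is at
most $N(2T/mN)^3\le8(t-2)^3/N^2$. Hence $\Pr\{M>N\}\le8/N^2$ and
\[
 \E(M-1)\le\sum_{N=1,2,4,\dots}\min(N\delta^2t,\,8/N)\to0 .
\]
For a fixed division of a cell into $N\le2p$ pieces, the sum of their $e^2$
has expectation at most $tD^2+N(L/p)^2\le(t+1)D^2$. Also
$\Pr\{M=N\}\le32/N^2$. By Cauchy--Schwarz the expected contribution of the
cell to $\sum|e_j|$ is at most
\[
 \sum_{N=1,2,4,\dots}\big(\Pr\{M=N\}\,N(t+1)D^2\big)^{1/2}=O(\sqrt t\,D).
\]
Markov's inequality gives the claim. We redraw the hash function until
(\ref{eq:buckets}) holds.

Each bucket receives $G=\lfloor W/m'\rfloor$ unused symbols, and the remaining
ones go to the end of the file. Since $W/D=(\lambda+o(1))T$,
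\[
 s_0:=(\lambda(t-3)-1)^+\le G/D\le\lambda t+1 .
\]
Bucket $j$ owns the part of the file from $P_j$ to $P_{j+1}$, where
\begin{equation}\label{eq:P}
 P_j=jG+L\xi_j+\sum_{j'<j}e_{j'} .
\end{equation}

\paragraph{The layout of a bucket.}
Draw independent polynomials $f_0,\dots,f_3$ of degree less than a constant
$k$, which is chosen below. They are shared by all buckets. A seed
$\sigma\in\{1,\dots,p\}$ selects the hash polynomial
$f_0+\sigma f_1+\sigma^2f_2+\sigma^3f_3$. Any four seeds select independent,
uniformly random polynomials.

Consider a bucket $j$ with $\nu\ge1$ elements and put $F=L_j+G$. Given a seed,
number the elements by their hash values $u_1\le\dots\le u_\nu$. Extend the
numbering to all integers by $u_{i+\nu}=u_i+1$ and $\ell_{i+\nu}=\ell_i$, and
define
\[
 a_i=\max_{i'\le i}\big(\lfloor Fu_{i'}\rfloor+\ell_{i'}+\dots+\ell_{i-1}\big).
\]
Because $F\ge L_j$, the maximum is attained with $i'>i-\nu$. We have
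$a_{i+\nu}=a_i+F$ and $a_{i+1}=\max(a_i+\ell_i,\lfloor Fu_{i+1}\rfloor)$, so
two passes through the bucket compute all $a_i$. Element $i$ is to start at
position $P_j+a_i-a_1$. The elements are then disjoint and lie between $P_j$
and $P_{j+1}$. We accept the seed if
\begin{equation}\label{eq:accept}
 a_i+\ell_i\le Fu_i+(1-\eps)D\qquad\text{for all }i .
\end{equation}
In that case $a_1+L_j\le a_\nu+\ell_\nu\le F+D$, so $0\le a_1\le G+D$.

Put $c=1-4\eps$ and $q=\frac12\psi_{t/c^2}(s_0)$. A given seed is accepted
with probability at least $q$. To see this, add independent uniform numbers
from $[0,1/p)$ to the hash values, which makes them uniform on $[0,1)$. Form
$X$ as in (\ref{eq:X}) and extend it periodically. Choose $k$ by
Lemma~\ref{le:donsker}(ii) with accuracy $\min(\eps,q)$. With probability at
least $q$ the coupling succeeds and the event that defines
$\psi_{t/c^2}(s_0)$ occurs. As the load is at most $t$, we then have
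\[
 X(v)-X(u)\le1-2\eps+(G/D)(v-u)\qquad\text{for all }u<v .
\]
It follows that for $i'\le i$
\[
 \ell_{i'}+\dots+\ell_i\le F(u_i-u_{i'}+1/p)+(1-2\eps)D .
\]
Since $F/p\le1\le\eps D$, this gives (\ref{eq:accept}).

Each bucket takes its first accepted seed $\sigma_j$. The fourth moment of the
number of accepted seeds among the first $N$ shows that
$\Pr\{\sigma_j>N\}\le4/(Nq)^2$ for $1/q\le N\le p$. So a bucket needs $O(1/q)$
trials on average, and the probability that some bucket exhausts all seeds is
at most $4m'/(pq)^2\to0$. With probability at least $1/2$ all buckets succeed
and $\sum\sigma_j=O(m'/q)$. Otherwise we redraw $f_0,\dots,f_3$. Each trial is
one sort of a bucket, so the expected time is $O(n\log n)$.

\paragraph{The index.}
Let $\rho=\lfloor\eps D/10\rfloor$. Besides the polynomials and the global
parameters we store four items by means of (\ref{eq:ef}):
\begin{itemize}
\item The number $M$ for each cell.
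\item The seeds $\sigma_j$.
\item The number $\lfloor a_1/\rho\rfloor$ for each bucket (zero if it is
empty).
\item The numbers $\lfloor\rho^{-1}\sum_{j'<j}e_{j'}\rfloor$, as two lists
with the positive and the negative parts of their differences.
\end{itemize}
By (\ref{eq:buckets}) and the bound on $a_1$,
\[
 S\le m'\big(\log_2(1/q)+O(\log(t/\eps))\big)+O(k\log p),
\]
where the implied constants depend at most on $\lambda$. Divide the first term
by $T$ and let $t$ grow. By Lemma~\ref{le:rate} the resulting bound tends to
$\Phi(c^2\lambda)/(c^2\ln2)$. It is therefore below $\Phi(\lambda)/\ln2+\eta$
if we first choose $\eps$ small and then $t$ large.

For a given key, the first hash value and the first list give $j$, $\xi_j$ and
$\xi_{j+1}$. The seed $\sigma_j$ then gives the second hash value $u$. Put
$R=(1-u)P_j+uP_{j+1}-a_1$. By $a_i\ge\lfloor Fu_i\rfloor$ and
(\ref{eq:accept}), the element lies between $R-1$ and $R+(1-\eps)D$. By
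(\ref{eq:P}) the index determines $R$ to within $2\rho+O(1)$. As
$4\rho+O(1)\le\eps D$, we obtain in constant time a window of length at most
$D$ that contains the element. This proves Theorem~\ref{th:main}(a).

\subsection{Elements of any length}

For Theorem~\ref{th:any} no seeds are needed. Take
$m=\lceil\sum\min(w_i,w_i^2)\rceil$ cells, use each cell as one bucket and put
$G=0$. Order each bucket by a second, 4-wise independent hash value $u$, drawn
independently of the first. Let $X_j$ be the process (\ref{eq:X}) of bucket
$j$. An element with hash value $u$ then lies between
\[
 P_j+L_ju+D\inf X_j\qquad\text{and}\qquad P_j+L_ju+D\sup X_j .
\]
We store the nonnegative integers $\lceil-\inf X_j\rceil$ and
$\lceil\sup X_j\rceil$. We also store the $P_j$ as before, now with $\rho=D$.
This gives windows of length $D(\omega_j+O(1))$, where
$\omega_j=\sup X_j-\inf X_j$.

The range $\omega_j$ is subadditive in the elements, and one element
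contributes at most $w_i$. Call an element long if $w_i>1$. The long elements
have $\sum w_i\le m$, the others have $\sum w_i^2\le m$, and a cell is hit
with probability at most $2/m$. So the long elements contribute at most 2 to
$\E\,\omega_j$. The others contribute $O(1)$, by Lemma~\ref{le:donsker}(i) and
Jensen's inequality. The discreteness of the hash values changes $D\omega_j$
by at most $L/p\le1$. The same splitting, with the variance in place of
Lemma~\ref{le:donsker}, gives $\E|e_j|=O(D)$.

All lists thus have expected sum $O(m)$, and with probability at least $1/2$
the index has $O(m+\log p)$ bits. We redraw until it does, which at most
doubles the expectation of any nonnegative quantity. Finally fix a key $x$ and
condition on its cell. By pairwise independence the other elements still
contribute $O(1)$ to the expected range of that cell, while $x$ contributes at
most $\ell_x/D$. This proves Theorem~\ref{th:any}.

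\subsection{The lower bound}

We prove Theorem~\ref{th:main}(b), and may assume $S=O(T)$.

\paragraph{One index must serve many key sets.}
For a set $J$ of elements let $\ell(J)$ be their total length and $N(J)$ the
number of positions in the union of their windows. Given an index and a tuple
of keys, consider the condition
\begin{equation}\label{eq:hall}
 \ell(J)\le N(J)+S+3\qquad\text{for all }J .
\end{equation}
Fix the random bits so that the scheme succeeds on at least half of the
tables. A plain scheme satisfies (\ref{eq:hall}) whenever it succeeds. For a
coded scheme, at least a quarter of the tuples of different keys succeed for
at least a quarter of their $2^{rL}$ possible contents. For such a tuple some
index serves at least $2^{rL-S-3}$ contents. These contents are determined by
the windows of $J$ and by the elements outside $J$. Hence
$2^{rL-S-3}\le2^{r(N(J)+L-\ell(J))}$, which implies (\ref{eq:hall}).

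Now draw the $n$ keys independently and uniformly. They are different with
probability at least $1/2$, and there are fewer than $2^{S+1}$ indices. So
there is one fixed index for which (\ref{eq:hall}) has probability at least
$2^{-S-4}$. For this index the windows start at independent, identically
distributed positions. We can write these as $g(\zeta_i)$, with independent
uniform $\zeta_i\in[0,1)$ and a nondecreasing function $g:[0,1]\to[0,L+W]$. We
enlarge all windows to length $D$, beyond the end of the file if necessary.
This preserves (\ref{eq:hall}).

\paragraph{The buckets.}
Fix $\eps,t>0$ and put $m=\lfloor T/(t+1)\rfloor$. Write $m\zeta_i=j+u_i$ with
$j$ an integer and $0\le u_i<1$, and assign element $i$ to bucket $j$. The
load $\tau_j$ of bucket $j$ has mean $T/m\in[t+1,t+2]$ and variance at most
$\delta^2(t+2)$. Call the bucket \emph{regular} if $t\le\tau_j\le t+3$.

The number of irregular buckets is at most $Z=\sum_j|\tau_j-T/m|$, and
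$\E Z\le m\delta\sqrt{t+2}$. Moving element $i$ to another bucket changes $Z$
by at most $2w_i^2$. The bounded differences inequality~\cite{mcd} gives
\[
 \Pr\{Z>\E Z+m\sqrt\delta\}\le\exp\Big(-\frac{2m^2\delta}{4\sum w_i^4}\Big)
 \le\exp\Big(-\frac{m}{2\delta(t+2)}\Big).
\]
Since $\delta\to0$ and $S=O(m)$, this is less than $2^{-S-5}$. We can
therefore fix an assignment to buckets that has $o(m)$ irregular buckets and
under which (\ref{eq:hall}) has conditional probability at least $2^{-S-5}$.
The $u_i$ remain independent and uniform.

Let $L_j$ be the total length in bucket $j$ and $X_j$ its process
(\ref{eq:X}). Define
\[
 b_j(u)=\frac{g((j+u)/m)-L_ju}{D},\qquad s_j=b_j(1)-b_j(0).
\]
These are no longer random, and $\sum s_j\le W/D$. Let $d_j\ge0$ be the
maximum of $(\ell(J)-N(J))/D$ over the subsets $J$ of bucket $j$. Applied to
the union of the maximizing subsets, (\ref{eq:hall}) gives
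\begin{equation}\label{eq:def}
 \sum_jd_j\le(S+3)/D=o(m).
\end{equation}
The windows of the elements of bucket $j$ with $u<u_i\le v$ cover at most
$g((j+v)/m)-g((j+u)/m)+D$ positions. Hence
\begin{equation}\label{eq:rise}
 X_j(v)-X_j(u)\le1+d_j+b_j(v)-b_j(u)\qquad(0\le u<v\le1).
\end{equation}
For $u=0$ and $v=1$ this says that $s_j\ge-1-d_j$ almost surely. As
(\ref{eq:def}) has positive probability, we conclude that
\begin{equation}\label{eq:slack}
 \sum_js_j^+\le W/D+m+o(m)\le m\,(\lambda(t+1)+2).
\end{equation}

\paragraph{The cost of each bucket.}
Call a bucket \emph{good} if it is regular and $d_j\le\eps$. These events are
independent for different buckets. Put $c=1+3\eps$ and $t'=t/c^2$. For a
regular bucket, Lemma~\ref{le:donsker}(ii) lets us replace $X_j$ by
$\sqrt{\tau_j}\beta$ with error at most $\eps$, except with a probability that
is $o(1)$ uniformly in $j$. We do this in (\ref{eq:rise}), divide by $c$ and
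apply Lemma~\ref{le:linear}(ii) to $b_j/c$. The result is
\[
 \Pr\{j\text{ is good}\}\le\psi_{t'}(s_j^++1)+o(1)\le2\psi_{t'}(s_j^++1),
\]
where the last step uses that $\psi_{t'}(0)$ is a positive constant.

By (\ref{eq:def}), condition (\ref{eq:hall}) forces all but $o(m)$ buckets to
be good. There are at most $2^m$ choices for the set of good buckets.
Consequently
\[
 2^{-S-5}\le4^m\,\psi_{t'}(0)^{-o(m)}\prod_j\psi_{t'}(s_j^++1)
 \le\big(5\,\psi_{t'}(\lambda(t+1)+3)\big)^m .
\]
The second inequality follows from Lemma~\ref{le:linear}(i) and
(\ref{eq:slack}). Thus
\[
 \liminf\frac{S\ln2}{T}\ge
 -\frac{\ln\big(5\,\psi_{t'}(\lambda(t+1)+3)\big)}{t+1}.
\]
By Lemma~\ref{le:rate} the right side tends to $\Phi(c^2\lambda)/c^2$ as
$t\to\infty$. Letting $\eps\to0$ completes the proof of Theorem~\ref{th:main}.

\subsection{Leaving out the keys}

It remains to prove Theorem~\ref{th:ribbon}, in which $V=n$. Suppose that a
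scheme has redundancy at most $R=O(n/D^2)$. Its index has at most $R$ bits,
and we may pad its file to $n+\lceil R\rceil$ symbols. Then $WD/V\to0$, and
Theorem~\ref{th:main}(b) with $\lambda=0$ gives the lower bound.

For the upper bound we store each value as a random linear combination of the
symbols in its window, as in \cite{dw1,burr}. Let $t$ be the constant of
Section~\ref{sec:build} and $\kappa=\lceil2\log_2(tD^4)\rceil+2$. Run that
construction with $W=0$ and window length $D-\kappa=(1-o(1))D$. It gives each
key a window and a position of its own inside that window.

Combine every $D^2$ consecutive buckets into a group. A group has
$\nu\le tD^4$ keys and owns $\nu$ positions. We store the numbers $\nu$
exactly, by (\ref{eq:ef}), and clip each window to its group. Then we append
$\kappa$ positions to each group and extend every window by $\kappa$ positions
to the right.

Hash each key to a random 0--1 vector supported on its extended window. We
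require the exclusive or of the selected symbols to be the value of the key.
This system is solvable if the vectors of the group are linearly independent
over $\mathbb F_2$. The extended windows of a minimal dependent set cover an
interval $[a,b+\kappa]$, and its unextended windows lie in $[a,b]$. At most
$b-a+1$ keys have such a window, since each has a position of its own. Any
subset of them that covers the interval sums to zero with probability
$2^{-(b-a+1+\kappa)}$. Summing over subsets and intervals, a dependency has
probability at most $\nu^22^{-\kappa}\le1/4$.

We store for each group the number of the first hash function that works, and
start again if the sum of these numbers exceeds twice its expectation. The
additional redundancy is $O(r\log D)$ bits per group, which makes
$O((n/D^4+1)\,r\log D)=o(n/D^2)$ bits in all. Gaussian elimination in the
order of the left ends keeps every row within $D$ consecutive columns and
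takes $O(nD)$ word operations. This proves Theorem~\ref{th:ribbon}.

\section{Some final remarks}

The lengths in a plain scheme include the keys and the marks. If these add $h$
symbols to each element and $nh=o(V/D)$, they change neither $\lambda$ nor the
leading term of $T$. Theorem~\ref{th:main}(a) then also matches the lower
bound for arbitrary encodings of the bare elements.

The small index has a price. The index of \cite{tuning} tells from memory
whether an element exists, whereas a plain scheme needs one read for this.
Decompression and compilation can still be postponed until the element is
used. Our tablebases are also static, which corresponds to the read-only mode
of \cite{form5}.

The lower bound concerns a single read whose length is bounded in the worst
case. We do not claim that Theorem~\ref{th:any} is optimal for every
collection of lengths. With two separate windows, retrieval with much smaller
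redundancy is known~\cite{dw2}.

Nothing described here has been implemented. The number of seeds tried per
bucket grows exponentially with $t$, so the last part of the constant in
Theorem~\ref{th:main} is expensive to obtain. The scheme of
Theorem~\ref{th:any} needs only hashing and sorting and already has an index
of order $V/D^2$. It is the natural one to try first.

\end{document}
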